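# The frontier of fair problems: Courcelle and Seese theorems for local counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fair problems ask for sets that satisfy a logical formula and meet every neighbourhood in few vertices. We determine where such counting can be added to monadic second-order logic (MSO), even under arbitrary nesting of quantifiers.

For MSO₂ the dividing line is tree-partition-width. For MSO₁ it is a dense analogue that we call sketch width. Bounded width gives fixed-parameter model checking and optimization. On *every* class of unbounded width, the logic encodes all graphs and is undecidable. We prove matching complexity dichotomies for classes closed under topological minors and for hereditary classes that exclude an induced path.

We also show that fair MSO₁ evaluation with one free variable is fixed-parameter tractable by modular width. This answers a question of Knop, Masařík and Toufar.

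## 1. Introduction

In **Multi-Fair Evaluation** we are given a graph $G$, an integer $\tau$ and a formula $\varphi(X_1,\dots,X_\ell)$. We seek vertex sets that satisfy $\varphi$ and have $|X_i\cap N(v)|\le\tau$ for all $i$ and $v$. **Fair Evaluation** is the case $\ell=1$. The length of the formula is always part of the parameter. Graphs are finite and simple.

### Previous results

- Both problems are in XP by treewidth [Sz, KKMT].
- Multi-Fair Evaluation is fixed-parameter tractable (FPT) for MSO₁ by neighbourhood diversity [MT, KKMT], and for MSO₂ by vertex integrity [GO]. The algorithms of [KKMT, GO] also allow global linear constraints.
- Knop, Masařík and Toufar [KMT] proved that Fair MSO₁ Evaluation is FPT by twin cover. They showed W[1]-hardness for Multi-Fair FO Evaluation at twin cover one, and for Fair Vertex Cover by treedepth plus feedback vertex number.
- Fair FO Evaluation is W[1]-hard by cluster vertex deletion number [MOZ].
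- The modular-width case was posed in [KMT] and is still listed as open in [MOZ].

These meta-theorems count only free variables. To my knowledge, no characterization of the tractable classes was known.

### The logic

Input graphs may carry vertex colours and integer labels $w_1,\dots,w_p\colon V\to\mathbb Z$, written in binary. The logic $\mathrm{MSO}_1^\#$ extends MSO₁ by atoms

$$\psi\big(|X_1\cap N(x)|,\dots,|X_m\cap N(x)|,\;w_1(x),\dots,w_p(x)\big),$$

where $\psi$ is any formula of Presburger arithmetic. The variables $x$ and $X_i$ may be quantified arbitrarily. In $\mathrm{MSO}_2^\#$, a set $X_i$ may also be an edge set, and then we count its edges incident with $x$.

Our lower bounds use only the fragments $\mathrm{MSO}_i^=$. These have no integer labels and a single additional atom, for vertex sets:

$$\mathrm{eq}(x,X,Y)\iff |X\cap N(x)|=|Y\cap N(x)|.$$

Satisfiability always refers to graphs without integer labels.

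### New results

A *tree-partition* of $G$ partitions $V(G)$ into bags indexed by the nodes of a tree, so that each edge lies within a bag or joins adjacent bags. Its width is the largest bag size. The minimum width is $\mathrm{tpw}(G)$.

**Theorem 1.** Model checking for $\mathrm{MSO}_2^\#$ is solvable in time $f(\mathrm{tpw}(G),|\varphi|)\cdot|I|^{O(1)}$, where $I$ is the input and $f$ is computable. So is minimizing a linear weight function over the satisfying assignments of free set variables. For each $k$, satisfiability is decidable on the class of graphs with $\mathrm{tpw}\le k$.

Tree-partition-width is at most vertex integrity. It is also bounded in terms of tree-cut width, and in terms of treewidth plus maximum degree (see [BGJ]). Besides fair problems, Theorem 1 covers bounded-degree deletion, capacitated domination and Target Set Selection with arbitrary thresholds. The last of these uses counting under a set quantifier: minimize $|X|$ subject to

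$$\forall Y\,\big[\,X\subseteq Y\wedge\forall v\,(|Y\cap N(v)|\ge w(v)\to v\in Y)\;\to\;Y=V\,\big].$$

**Theorem 2.** Let $\mathcal C$ be any class of unbounded tree-partition-width.

- (a) Satisfiability of $\mathrm{MSO}_2^=$ on $\mathcal C$ is undecidable.
- (b) If $\mathcal C$ is closed under topological minors, then Multi-Fair FO Evaluation is W[1]-hard on $\mathcal C$, with parameter $|\varphi|$.

So, unless FPT = W[1], Multi-Fair Evaluation is FPT on a class closed under topological minors **if and only if** the class has bounded tree-partition-width. This holds for FO, MSO₁ and MSO₂ alike.

For dense graphs we need a new parameter. A *sketch* of $G=(V,E)$ consists of disjoint nonempty *groups* $K\subseteq V$ and a *template* $T_K\subseteq V$ for each group. Put $T(v)=T_K$ if $v\in K$, and $T(v)=\emptyset$ if $v$ lies in no group. The *errors* of $v$ are
$$\mathrm{Err}(v)=N(v)\,\triangle\,T(v).$$

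The *sketch graph* $H$ has vertex set $V$, together with two new vertices $p_K,q_K$ for each group. Its edges join

- $p_K$ to $q_K$ and to every vertex of $K$;
- $q_K$ to every vertex of $T_K$;
- each $v\in V$ to every vertex of $\mathrm{Err}(v)\setminus\{v\}$.

The width of the sketch is the larger of $\mathrm{tpw}(H)$ and $\max_v|\mathrm{Err}(v)|$. The **sketch width** $\mathrm{sw}(G)$ is the least width of a sketch of $G$.

Singleton groups give $\mathrm{sw}\le3\,\mathrm{tpw}$. Taking the twin classes as groups shows that $\mathrm{sw}$ is at most twice the neighbourhood diversity.

**Theorem 3.**

- (a) Suppose each integer label is constant over the graph, as $\tau$ is. A single algorithm solves model checking and linear optimization for $\mathrm{MSO}_1^\#$ in time $f(\mathrm{sw}(G),|\varphi|)\cdot|I|^{O(1)}$, for some function $f$. No sketch need be supplied. For each $k$, satisfiability is decidable on the class of graphs with $\mathrm{sw}\le k$.
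- (b) On every class of unbounded sketch width, satisfiability of $\mathrm{MSO}_1^=$ is undecidable.
- (c) Let $\mathcal C$ be a hereditary class that excludes some induced path and has unbounded sketch width. Unless NP ⊆ P/poly, some fixed $\mathrm{MSO}_1^=$ sentence cannot be checked in polynomial time on coloured graphs from $\mathcal C$.

Parts (a) and (c) classify, in particular, every hereditary class of bounded twin cover, cluster vertex deletion number, modular width or shrub-depth.

With only one free variable, further classes become tractable.

**Theorem 4.** Fair MSO₁ Evaluation is FPT by modular width. This holds even if each vertex has its own upper bound, and a smallest solution can be found.

Modular width is bounded in terms of twin cover [GLO], so Theorem 4 contains the main theorem of [KMT]. Section 6 also answers their question on edge deletion.

We do not classify the one-variable problem completely, and we do not prove that the function $f$ in Theorem 3(a) is computable.

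## 2. Tools

A *transduction* makes a fixed number of copies of each element, chooses finitely many set parameters arbitrarily, and defines an output graph by fixed formulas. We *mark* a set by using it as a parameter.

A class is **wild** for a logic if a single transduction in that logic produces every graph from members of the class. A wild class has undecidable satisfiability. Indeed, for a first-order sentence $\alpha$, the sentence "some output satisfies $\alpha$" is satisfiable in the class exactly when $\alpha$ holds in some finite graph. The latter is undecidable by Trakhtenbrot's theorem.

A transduction *simulates* its output $H$ if a further fixed formula defines the predicate $\mathrm{eq}$ of $H$. Every $\mathrm{MSO}_1^=$ formula about $H$ then translates back to the input. Hence a class that simulates an $\mathrm{MSO}_1^=$-wild class is wild.

The *$t$-fan* is a path on $t$ vertices plus a universal vertex. The *$t$-thick star* and the *$t$-thick path* arise from the star and the path with $t$ edges by replacing each edge with $t$ internally disjoint paths of length two. We call the original vertices *hubs*.

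We use the following published results.

- **(T1)** [DO] For every $t$, the graphs containing no subdivision of the $t\times t$ wall, the $t$-fan, the $t$-thick star or the $t$-thick path have bounded tree-partition-width.
- **(T2)** [BGJ] A tree-partition of width $O(\mathrm{tpw}(G)^7)$ can be computed in polynomial time.
- **(T3)** [L] Mixed integer linear programming is FPT in the number of integer variables.
- **(T4)** Suppose a class excludes some $K_{b,b}$ as a subgraph. If its degeneracy is unbounded, its members contain induced subdivisions of every graph [KO]. If its members contain arbitrarily long paths, they contain arbitrarily long induced paths [GRS].
- **(T5)** [C] On graphs of bounded degeneracy, a fixed MSO₁ transduction produces the incidence graph, with each vertex representing itself.
- **(T6)** [DOOV] For every $m$, any sufficiently large family of distinct sets has members $S_1,\dots,S_m$ and elements $e_1,\dots,e_m$ forming one of three patterns: $e_i\in S_j$ iff $i=j$; or iff $i\ne j$; or iff $i\le j$.

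## 3. Proof of Theorem 1

We use Presburger tree automata in the style of Seidl, Schwentick and Muscholl [SSM], extended by integer inputs and costs. Integer programming at the nodes of a decomposition was used for individual problems in [GKS, BCW].

Consider rooted unordered trees in which each node $x$ has a letter $a(x)$ from a finite alphabet and an integer vector $z(x)$ of fixed length. *Tree logic* is MSO with the parent relation and with Presburger atoms in $z(x)$ and the numbers $|Y_i\cap\mathrm{children}(x)|$.

An *automaton* has a finite state set $Q$, a set of accepting states, and a Presburger formula $\beta_{a,q}(y,z)$ for each letter $a$ and state $q$. A *run* assigns a state $q(x)$ to every node so that $\beta_{a(x),q(x)}(y,z(x))$ holds, where $y\in\mathbb N^Q$ counts the children of $x$ in each state. The run accepts if the root has an accepting state.

**Lemma 5.** Every formula of tree logic can be effectively translated into an equivalent automaton, with free variables encoded in the letters.

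*Proof.* Represent first-order variables by singleton sets. For the atoms and the singleton test, a state records the node's letter and the number of witnesses in its subtree, capped at two. A counting atom can then be evaluated from $y$ and $z$.

For conjunction, take the product automaton. The state counts of each factor are sums of state counts of the product. For existential quantification, guess the missing bit of the letter.

For negation, determinize. Let $R(x)$ be the set of states that $x$ attains in runs on its subtree. Let $n_R$ be the number of children $x'$ with $R(x')=R$. Then $q\in R(x)$ if and only if there are nonnegative integers $m_{R,q'}$, for $q'\in R$, such that

$$\sum_{q'\in R}m_{R,q'}=n_R\ \text{ for all }R,\qquad \beta_{a(x),q}\Big(\big(\textstyle\sum_{R\ni q'} m_{R,q'}\big)_{q'\in Q},\,z(x)\Big).$$

This is a Presburger condition on $(n_R)$ and $z(x)$. It defines an automaton whose unique run is $x\mapsto R(x)$, and we complement its acceptance condition. ∎

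**Lemma 6.** Suppose each node has a list of allowed letters with integer costs. A cheapest accepted choice of letters can be found in FPT time, with the automaton as parameter. Emptiness of automata without integer inputs is decidable.

*Proof.* Let $\mathrm{opt}(x,q)$ be the least cost of a run on the subtree of $x$ that gives $x$ the state $q$. We compute these values bottom-up.

By quantifier elimination, each $\beta_{a,q}$ is a finite disjunction of conditions
$$\exists u\in\mathbb Z^r:\ Ay+Bu+Cz\le b,$$
computable from the automaton alone. The variables $u$ express the congruences. For each allowed letter $a$ and each disjunct, minimize

$$\sum_{x',q'}\mathrm{opt}(x',q')\,\xi_{x',q'}$$

subject to the disjunct and to

$$\xi\ge0,\qquad\sum_{q'}\xi_{x',q'}=1\ \text{ for each child }x',\qquad\sum_{x'}\xi_{x',q'}=y_{q'}\ \text{ for each }q'.$$

Variables with infinite cost are omitted. Only $y$ and $u$ are required to be integral, so (T3) applies. For fixed integral $y$, the remaining program is a transportation problem and has an integral optimum. Adding the cost of $a$ and minimizing over letters and disjuncts therefore gives $\mathrm{opt}(x,q)$.

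For emptiness, compute the attainable states iteratively. Add $q$ whenever some $\beta_{a,q}$ has a solution supported on the states already found. ∎

*Proof of Theorem 1.* Use (T2) to compute a rooted tree-partition, of width $k$ say. Number the vertices of each bag. A node owns the vertices of its bag, the edges inside the bag, and the edges to the parent bag. These occupy at most $k+2k^2$ named *slots*.

The node's letter records the occupied slots and their colours. Its integer vector records their labels. A set of vertices or edges becomes a tuple of node sets, one per slot. Incidence and adjacency are MSO-definable in this encoding.

Let $v$ occupy slot $i$ of node $x$. The count of a set $X$ at $v$ has two parts.

- The bag of $x$ and the parent bag contribute a number at most $2k$. An MSO case distinction determines it.
- For each slot $j$, we count the children whose element in slot $j$ belongs to $X$ and is adjacent or incident to slot $i$ of their parent. This number is $|Y\cap\mathrm{children}(x)|$ for an MSO-definable set $Y$.

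Thus $\varphi$ translates into tree logic, and linear weights become costs of letters. Lemmas 5 and 6 give the algorithm. The trees that encode graphs form an MSO-definable set, so the emptiness test gives decidability. ∎

The same proof applies if edges carry directions or colours.

## 4. Proof of Theorem 2

An **abacus of order $t$** consists of $t$ disjoint *blocks* of $t$ elements each, together with a test for $|X|=|Y|$ on subsets $X,Y$ of two different blocks. A class *has abaci* if fixed formulas, using parameters and copies, define an abacus of every order in some member.

**Lemma 7.** A class with abaci is wild. Given a graph $F$ and an abacus of order at least $|V(F)|+|E(F)|$, parameters producing $F$ can be computed in polynomial time.

*Proof.* Let $V(F)=\{1,\dots,n\}$, and give each vertex and each edge its own block. We choose two sets $P,Q$, which may overlap.

In the block of vertex $i$, put $i$ elements into $P$, and mark one element as an output vertex. In the block of edge $ij$, put $i$ elements into $P$ and $j$ elements into $Q$.

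The output vertices in blocks $B,B'$ are adjacent exactly when some block $B''$ meeting $Q$ satisfies
$$\{|P\cap B''|,\,|Q\cap B''|\}=\{|P\cap B|,\,|P\cap B'|\}.$$
The abacus can test this condition. ∎

**Lemma 8.** Every class of unbounded tree-partition-width is wild for $\mathrm{MSO}_2^=$.

*Proof.* By (T1), its members contain subdivisions of all graphs in one of the four families. Mark the edges of the subdivision and its distinguished vertices.

*Walls.* Plain MSO₂ produces all grids from subdivided walls, and all graphs from grids [Se, CE].

*Fans and thick stars.* A subdivided $t^2$-fan or $t$-thick star contains a vertex $x$ and $t$ disjoint connected subgraphs avoiding $x$, each with $t$ neighbours of $x$. These sets of neighbours are the blocks. Once we mark the edges of the subgraphs, connectivity defines the blocks. The atom $\mathrm{eq}(x,\cdot,\cdot)$ compares their subsets.

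*Thick paths.* Mark one inner vertex on each path between consecutive hubs. Two marked vertices belong to the same block if their paths have the same ends.

Call a set $Z$ of marked vertices *balanced* if it meets all blocks equally often. This is definable. At each hub shared by two blocks, use $\mathrm{eq}$ to compare its neighbours along the paths that meet $Z$, one block against the other.

Subsets $X,Y$ of different blocks have equal size exactly when some balanced set agrees with them on those two blocks. So we have abaci, and Lemma 7 applies. ∎

This proves Theorem 2(a).

*Proof of Theorem 2(b).* By (T1), $\mathcal C$ contains all walls, all fans, all thick stars or all thick paths.

*Walls.* Here $\mathcal C$ contains every planar graph of maximum degree three. On these graphs it is NP-hard to decide whether some set meets every closed neighbourhood exactly once [FH]. This is Fair FO Evaluation with a fixed formula and $\tau=3$.

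In the other cases we reduce from Unary Bin Packing, which is W[1]-hard in the number $\ell$ of bins [JKMS]. Let the capacity be $B$ and the item sizes $s_1,\dots,s_m$. We may assume $m\ge2$, $B\ge3$ and $1\le s_i\le B$. Put $\tau=B$.

*Fans and thick stars.* We adapt a reduction from [KMT]. Take disjoint trees with $s_1,\dots,s_m$ vertices and add a universal vertex $u$.

If the trees are paths, this graph is a subgraph of a fan. If they are stars, it is a topological minor of a thick star: keep $s_i$ paths to the $i$th outer hub and suppress the middle vertex of one of them.

The formula identifies $u$ as the unique universal vertex. It says that $X_1,\dots,X_\ell$ partition the other vertices, and that adjacent vertices other than $u$ lie in the same part. Fairness at $u$ is exactly the packing constraint. Every other vertex has degree at most $B$.

*Thick paths.* Take hubs $h_1,\dots,h_m$. Give each consecutive pair a *bundle* of $B$ common neighbours, and give $h_i$ a further $s_i$ leaves. This is a subgraph of a thick path. Degrees distinguish hubs, bundle vertices and leaves.

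The free variables are $C_a$ and $X_{j,a}$, for $a\in\{0,1,2\}$ and $1\le j\le\ell$. The formula requires each hub $h$ to lie in exactly one set $C_{a(h)}$. Say that $h$ *pays in bin $j$* for its neighbours in $X_{j,a(h)}$. The formula also requires:

1. In every bin, each bundle vertex is paid for by at least one of its two hubs.
2. Each hub pays for all its leaves in some single bin.

Given a fair solution, assign each item to a bin provided by condition 2. In bin $j$, each hub pays for at most $B$ vertices. Therefore
$$(m-1)B+\mathrm{load}(j)\le mB,$$
so the packing is valid.

Conversely, take a valid packing. Let $r_{i,j}\le B$ be the total size of the items among $1,\dots,i$ that lie in bin $j$. Let the sets $C_a$ contain only hubs, with $a(h_i)=i\bmod3$.

For each $j$, put $r_{i,j}$ vertices of the bundle between $h_i$ and $h_{i+1}$ into $X_{j,a(h_{i+1})}$, and put the rest into $X_{j,a(h_i)}$. If item $i$ lies in bin $j$, put the leaves of $h_i$ into $X_{j,a(h_i)}$.

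Conditions 1 and 2 hold. The hub $h_i$ has $r_{i,j}+(B-r_{i,j})=B$ neighbours in $X_{j,a(h_i)}$ if $i<m$, and $r_{m,j}$ if $i=m$. Every other free set meets $N(h_i)$ within a single bundle. Non-hubs have degree at most two. So the solution is fair.

The length of the formula depends only on $\ell$. ∎

## 5. Proof of Theorem 3

### 5.1 Using a sketch

**Lemma 9.** Given a sketch of width $k$, the problems of Theorem 3(a) are FPT in $k+|\varphi|$. Satisfiability of $\mathrm{MSO}_1^\#$ is decidable on the graphs with $\mathrm{sw}\le k$.

*Proof.* Colour the three kinds of vertices of $H$. Record the relation $\mathrm{Err}$ by directed edges, using a colour for $v\in\mathrm{Err}(v)$. Since $N_G(v)=T(v)\triangle\mathrm{Err}(v)$, adjacency in $G$ is first-order definable in $H$.

For $X\subseteq V$, the difference $|X\cap N_G(v)|-|X\cap T(v)|$ lies in $[-k,k]$, and a first-order case distinction determines it. The number $|X\cap T(v)|$ equals $|X\cap N_H(q_K)|$ if $v\in K$, and is zero if $v$ has no group.

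Copy the constant labels to all vertices of $H$. Every formula about $G$ now translates to a formula about $H$, and Theorem 1 applies.

Being the encoding of a sketch of a simple graph, with at most $k$ errors per vertex, is a first-order property. So decidability also follows from Theorem 1. ∎

### 5.2 Dissimilar vertices with many common neighbours

Put $\delta(u,v)=|N(u)\triangle N(v)|$. This satisfies the triangle inequality. Grouping vertices with small $\delta$ is an idea from [GHOLR].

For $c\ge1$ and $s\ge2$, call a graph **$(c,s)$-tame** if no $s$ vertices with pairwise $\delta>c$ have $s$ common neighbours.

**Lemma 10.** Suppose there is no pair $(c,s)$ for which all graphs of $\mathcal C$ are $(c,s)$-tame. Then $\mathcal C$ has abaci for $\mathrm{MSO}_1^=$. The abacus of order $t$ can be defined in an induced subgraph with at most $t^2+2t$ vertices.

*Proof.* Fix $t\ge2$. Take $c=4t$ and $s$ sufficiently large. Some $G\in\mathcal C$ has a set $A_0$ of $s$ vertices with pairwise $\delta>4t$, and a set $W$ of $t$ common neighbours of $A_0$.

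We find a set $A\subseteq A_0$ of size $t$ and $t$ disjoint blocks of size $t$ with the following property:

> Two block vertices have the same neighbours in $A$ exactly when they lie in the same block, and each block has a common neighbour in $A$.

Perform up to $2t$ rounds. In round $i$, apply (T6) to the neighbourhoods of the vertices of $A_{i-1}$, after discarding all elements chosen in earlier rounds. This gives $A_i\subseteq A_{i-1}$ and an element $e_a^i$ for each $a\in A_i$. We choose $s$ so large that every $A_i$ can have at least $t^2$ members.

If the pattern is "$\le$", take its first $t^2$ elements and cut them into $t$ consecutive blocks. Let $A$ consist of the vertices in positions $t,2t,\dots,t^2$, and stop.

Otherwise, exactly two of the new elements distinguish any given pair in $A_i$. Each symmetric difference thus loses two elements per round. The neighbourhoods therefore remain distinct, and (T6) can be applied again.

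If all $2t$ rounds are completed, some $t$ of them have the same pattern. Choose any $t$ vertices $A\subseteq A_{2t}$, and let the block of $a$ consist of the elements $e_a^i$ from those rounds. The property holds in this case too.

Mark $A$ and the union of the blocks. The blocks are then definable. To compare $X$ and $Y$, say that there are $a,a',Z$ with

$$X\cup Z\subseteq N(a),\quad Y\cup Z\subseteq N(a'),\quad\mathrm{eq}(a,X,Z),\quad\mathrm{eq}(a',Y,Z).$$

This always implies $|X|=|Y|$. Conversely, for equally large subsets of blocks it holds with $a,a'\in A$ and $Z\subseteq W$. Only $A$, $W$ and the blocks are needed. ∎

### 5.3 Constructing a sketch

Given integers $c$ and $d$, construct a sketch in polynomial time as follows.

1. Form an auxiliary graph joining $u,v$ whenever $\delta(u,v)\le c$. The groups are those components that contain a vertex of degree at least $d$ in $G$.
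2. For a group $K$, call a vertex *popular* if it is adjacent to at least half of $K$. Pick any $r_K\in K$. For each unpopular neighbour $u$ of $r_K$, pick a vertex of $K\setminus N(u)$. Let $R_K$ consist of $r_K$ and the picked vertices.
3. Let $T_K$ be the set of common neighbours of $R_K$.

By construction, every vertex of $T_K$ is popular for $K$.

**Lemma 11.** Let $G$ be $(c,s)$-tame. Put
$$\rho=2cs,\qquad d=s(3\rho+1),\qquad e=d+2\rho(4\rho+1).$$
Every sketch constructed with $c$ and $d$ has the following properties.

- (i) For each group $K$, we have $\delta\le2\rho$ on $K$. There is a set $Z_K$ of $2\rho+1$ vertices such that any two vertices of $K$ have a common neighbour in $Z_K$.
- (ii) $|R_K|\le4\rho+1$ for every group, and $|\mathrm{Err}(v)|\le e$ for every vertex.
- (iii) The groups can be coloured with $s$ colours so that $\delta>2\rho$ between vertices of distinct groups of the same colour.
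- (iv) The sketch graph $H$ has no $K_{b,b}$ subgraph, where $b$ depends only on $c$ and $s$.

*Proof.* We first observe:

> (†) If $\deg(o)\ge d$, there are no $s$ vertices with pairwise $\delta>c$ that all satisfy $\delta(o,\cdot)\le3\rho$.

Such vertices would have at least $d-3\rho s=s$ common neighbours.

(i) Choose $o\in K$ of degree at least $d$. Suppose $\delta(o,v)>\rho$ for some $v\in K$. Along an auxiliary path from $o$ to $v$, the value $\delta(o,\cdot)$ changes by at most $c$ per step. So the path has vertices $a_0,\dots,a_{s-1}$ with
$$2cj\le\delta(o,a_j)<2cj+c.$$
These have pairwise $\delta>c$, contradicting (†). Hence $\delta(o,\cdot)\le\rho$ on $K$. Any $2\rho+1$ neighbours of $o$ serve as $Z_K$.

(ii) Each unpopular neighbour of $r_K$ lies in $N(r_K)\setminus N(v)$ for more than half of the vertices $v\in K$. By (i) and double counting, there are at most $4\rho$ such neighbours.

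For $v\in K$ we have
$$\mathrm{Err}(v)\subseteq\bigcup_{r\in R_K}N(v)\triangle N(r),$$
so $v$ has at most $2\rho(4\rho+1)$ errors. A vertex in no group has degree, and hence error count, less than $d$.

(iii) Call two groups *close* if some pair of their vertices has $\delta\le2\rho$. Every group close to $K$ has a vertex with $\delta(o,\cdot)\le3\rho$, where $o$ is as in (i). Vertices of different groups have $\delta>c$. By (†), fewer than $s$ groups are close to $K$. Colour greedily.

(iv) First consider the edges between the vertices $q_K$ and their templates. Suppose $s$ templates share $s+se$ vertices. Choosing one vertex from each of the corresponding groups gives $s$ vertices with pairwise $\delta>c$ and $s$ common neighbours. This contradicts tameness.

The remaining edges have an orientation of outdegree at most $e+1$. So neither set of edges contains a large biclique. By the bipartite Ramsey theorem, their union does not either. ∎

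The next lemma is the main step. It shows that $G$ can carry out all the counting available in $H$, although $H$ has neighbourhoods that do not occur in $G$.

**Lemma 12.** Fix $c$ and $s$. There is one $\mathrm{MSO}_1^=$ transduction with the following property. For $G,H$ as in Lemma 11 and every $S\subseteq V(H)$, it simulates $H[S]$ in some induced subgraph $G[U]$ with $|U|=O(|S|^4)$.

*Proof.* Throughout, $N$ denotes neighbourhoods in $G$, and "bounded" means bounded in terms of $c$ and $s$.

*Choosing $U$.* Call a group $K$ *relevant* if $S$ meets $K\cup\{p_K,q_K\}$. There are at most $|S|$ relevant groups. Let $U_0$ consist of

- the set $S\cap V$;
- the sets $R_K$ for relevant $K$;
- for each relevant $K$ and each $u\in S\cap T_K$, some $|(S\cap K)\setminus N(u)|$ neighbours of $u$ in $K$.

The last vertices exist because $u$ is popular. We have $|U_0|=O(|S|^2)$. Write $K_0=K\cap U_0$.

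To obtain $U$ from $U_0$, add $Z_K$ for every relevant $K$. Also, for each pair in $U_0$ with $\delta>2\rho$, add $2\rho+1$ vertices that witness this.

*Defining $H[S]$.* Mark the colours from Lemma 11(iii) on the sets $K_0$. Two coloured vertices belong to the same group exactly when they have the same colour and their neighbourhoods in $G[U]$ differ in at most $2\rho$ vertices. So the sets $K_0$ are definable.

Mark the union of the sets $R_K$ and the set of all $r_K$, for relevant $K$. Then $T_K\cap U$ is definable, and so is the error relation on $S\cap V$. Represent $p_K$ and $q_K$ by two extra copies of $r_K$, and mark $S$. This defines $H[S]$.

*Defining $\mathrm{eq}$.* Call a definable set $M$ *measurable* if a fixed formula tests $|X|=|Y|$ for all $X,Y\subseteq M$. We must show that all neighbourhoods in $H[S]$ are measurable. We use two rules.

1. Adding boundedly many elements preserves measurability. Remove the same bounded number of elements from $X$ and $Y$, including all the new elements, and compare what remains.
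2. Suppose $M\times M$ is covered by boundedly many products $M_i\times M_i'$, and subsets of $M_i$ can be compared with subsets of $M_i'$. Then $M$ is measurable. Indeed, $|X|=|Y|$ exactly when $X$ and $Y$ can be partitioned into pieces $X_i\subseteq M_i$ and $Y_i\subseteq M_i'$ with $|X_i|=|Y_i|$. To find the pieces, distribute the pairs of a bijection among the products.

Each $K_0$ is measurable by rule 2, using the sets $N(z)\cap U$ for $z\in Z_K$. The formula quantifies these vertices $z$ existentially, since the test is sound for every choice of them.

The neighbourhood of $p_K$ in $H[S]$ lies in $K_0\cup\{q_K\}$. That of $q_K$ lies in $(N(r_K)\cap U)\cup\{p_K\}$. Both are measurable by rule 1.

Now let $u\in S\cap V$. If $u\in\mathrm{Err}(v)$, then either $v\in N(u)$, or $v\notin N(u)$ and $u\in T(v)$. So, apart from at most $e+1$ elements, the neighbours of $u$ in $H[S]$ lie in the sets

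$$M_1=N(u)\cap U,\qquad M_2=\bigcup_{K:\,u\in T_K}(S\cap K)\setminus N(u),\qquad M_3=\{q_K\in S:u\in T_K\}.$$

For $X\subseteq M_i$ we define a *proxy* $X'\subseteq M_1$ of the same size.

- For $i=1$, take $X'=X$.
- For $i=2$, take any $X'\subseteq M_1\cap\bigcup_K K_0$ with $|X'\cap K_0|=|X\cap K_0|$ for every relevant $K$. Such a set exists by the choice of $U_0$. The condition is definable because the sets $K_0$ are measurable.
- For $i=3$, take $X'=\{r_K:q_K\in X\}$.

The atom $\mathrm{eq}(u,\cdot,\cdot)$ compares proxies. Rules 2 and 1 now finish the proof. ∎

By marking $U$, the graph $G$ itself simulates $H[S]$. In particular, it simulates $H$.

### 5.4 Parts (b) and (a)

**Proposition 13.** Suppose $\mathcal C$ is not wild for $\mathrm{MSO}_1^=$. Then there are $c,d,g$ such that every sketch constructed with $c$ and $d$ from a graph of $\mathcal C$ has width at most $g$.

*Proof.* By Lemmas 7 and 10, there are $c,s$ such that all graphs of $\mathcal C$ are $(c,s)$-tame. Take $d$ from Lemma 11, and let $\mathcal H$ be the class of all resulting sketch graphs. It excludes some $K_{b,b}$. By Lemma 12, it is not wild for $\mathrm{MSO}_1^=$.

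MSO₁ can recover a graph from a marked induced subdivision of it. Hence (T4) shows that $\mathcal H$ has bounded degeneracy. Since $\mathrm{eq}$ involves only vertex sets, (T5) shows that $\mathcal H$ is not wild for $\mathrm{MSO}_2^=$ either.

By Lemma 8, $\mathcal H$ has bounded tree-partition-width. Lemma 11(ii) bounds the errors. ∎

Thus every class of unbounded sketch width is wild. This proves **part (b)**.

For **part (a)**, Lemma 9 gives decidability on the class of all graphs with $\mathrm{sw}\le k$. That class is therefore not wild, and Proposition 13 gives numbers $c(k)$, $d(k)$ and $g(k)$ for it.

The algorithm does not need to know these numbers. On an $n$-vertex graph, it runs the construction for all $c,d\in\{1,\dots,n\}$; larger values behave like $n$. It applies (T2) to each sketch graph. It keeps the sketch that minimizes the larger of the error bound and the computed bag size.

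In polynomial time, this gives a sketch of width $O(g(\mathrm{sw}(G))^7)$. Now apply Lemma 9. ∎

### 5.5 Part (c)

It suffices to define abaci of order $t$ in members of $\mathcal C$ with $t^{O(1)}$ vertices. Take such a graph and its parameters as advice. Lemma 7 then reduces 3-Colourability to checking one fixed sentence on coloured graphs from $\mathcal C$.

If $\mathcal C$ is not $(c,s)$-tame for any pair $(c,s)$, Lemma 10 gives these abaci, because $\mathcal C$ is hereditary.

Otherwise, let $\mathcal H$ be the class of sketch graphs from Lemma 11. The errors are bounded and the sketch width of $\mathcal C$ is not, so $\mathcal H$ has unbounded tree-partition-width. By Lemma 12, it suffices to define $\mathrm{MSO}_1^=$ abaci in graphs $H[S]$ with $H\in\mathcal H$ and $|S|=t^{O(1)}$.

**Case 1: paths in $\mathcal H$ have bounded length.** Then (T1) gives subdivided $t$-thick stars for all $t$, and these have $O(t^2)$ vertices. The class also has bounded degeneracy. By (T5), the abaci from the proof of Lemma 8 are definable in $\mathrm{MSO}_1^=$.

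**Case 2: $\mathcal H$ has arbitrarily long paths.** By (T4), it has arbitrarily long induced paths.

We first bound the diameter of the components of $H$. Each set $K\cup T_K$ lies in one component of $G$, and $\mathrm{Err}(v)\subseteq N(v)\cup T(v)$. So vertices of $V$ that are connected in $H$ are connected in $G$.

The components of $G$ have bounded diameter, because $\mathcal C$ excludes an induced path. The ends of an edge of $G$ are at distance at most three in $H$, and each $p_K$ and $q_K$ is within distance two of $V$. Hence the components of $H$ have diameter at most some constant $D$.

Let $t\ge2$. Take an induced path $P$ with $(D+1)t^{2D}$ vertices in some $H\in\mathcal H$, and let $o$ be one of its ends. Let $L_i$ be the set of vertices at distance $i$ from $o$ in $H$.

Put $S_{D+1}=\emptyset$. For $i=D,\dots,0$, choose an inclusion-minimal set $M_i\subseteq L_i$ that dominates $S_{i+1}$, and put
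$$S_i=M_i\cup(V(P)\cap L_i).$$

By minimality, each vertex of $M_i$ has a *private* neighbour in $S_{i+1}$, adjacent to no other vertex of $M_i$. Thus $|M_i|\le|S_{i+1}|$, which gives $|S_i|\le|V(P)|$. So $S=\bigcup_iS_i$ has size $t^{O(1)}$, and it contains $P$.

Mark $P$, $o$ and all the sets $M_i,S_i$. Then MSO₁ defines a linear order on each $S_i$ in $H[S]$, as follows. The induced path $P$ is ordered from $o$. Given the order on $S_{i+1}$, order $M_i$ by first private neighbours. Follow it with the rest of $S_i$ in the order of $P$.

We have $|S_0|=1$, and some $S_i$ has at least $t^{2D}$ elements. Since each $S_j$ dominates $S_{j+1}$, some vertex $x$ in some $S_j$ has at least $t^2$ neighbours in $S_{j+1}$.

Mark $t^2$ of these neighbours. Cut them into $t$ consecutive blocks by marking the first element of each block. The atom $\mathrm{eq}(x,\cdot,\cdot)$ completes the abacus. ∎

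## 6. Two questions of Knop, Masařík and Toufar

### Modular width

A graph has modular width at most $k$ if it can be built from single vertices by substitution into graphs with at most $k$ vertices. Such an expression is computable in polynomial time (see [GLO]).

With one free variable, the interaction between modules is monotone and can be resolved by a least fixed point. The same principle underlies the tractability of constraints closed under minimum or maximum [JC].

*Proof of Theorem 4.* Let $\tau(v)$ be the bound at $v$, and let $n=|V(G)|$. For a node of the expression with vertex set $M$, the *type* of $X\subseteq M$ is the MSO₁ theory of $(G[M],X)$ up to the quantifier rank of $\varphi$.

The number of types is bounded in terms of $|\varphi|$. By the Feferman–Vaught composition theorem, the type of a substitution is computable from the outer graph and the types of the parts [CMR].

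For a type $\theta$ and $0\le h\le n-|M|$, let $A_M(\theta,h)$ be the least size of a set $X\subseteq M$ of type $\theta$ such that

$$|N(v)\cap X|+h\le\tau(v)\qquad\text{for all }v\in M.$$

Put $A_M(\theta,h)=\infty$ if there is no such set. This value is nondecreasing in $h$. It is trivial to compute when $|M|=1$.

Suppose $M$ arises by substituting $M_1,\dots,M_r$ into a graph $J$, where $r\le k$. Fix $h$ and types $\theta_1,\dots,\theta_r$ for the parts. For integer vectors $x$ with $0\le x_j\le|M_j|$, define

$$F_i(x)=A_{M_i}\Big(\theta_i,\ h+\sum_{j\in N_J(i)}x_j\Big).$$

The second argument is at most $n-|M_i|$, so this entry has already been computed. The map $F=(F_1,\dots,F_r)$ is monotone.

Start from $x=0$ and iterate $x\leftarrow F(x)$ until a coordinate becomes infinite or a fixed point is reached. The sequence is nondecreasing, so it stops within $n+1$ steps.

Suppose $X\subseteq M$ is feasible and its parts have the chosen types. Its size vector $y_i=|X\cap M_i|$ satisfies $F(y)\le y$. By induction, every iterate is at most $y$. The iteration therefore reaches a finite fixed point $x\le y$.

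Conversely, let $x$ be a finite fixed point. Choose $X_i\subseteq M_i$ attaining $F_i(x)=x_i$. A vertex of $M_i$ has exactly $\sum_{j\in N_J(i)}x_j$ chosen neighbours in the other parts. So $\bigcup_iX_i$ is feasible.

Thus the iteration finds the optimum for the chosen types, or correctly reports that there is no solution. Minimizing over all tuples of types that compose to $\theta$ gives $A_M(\theta,h)$. The answer is the least $A_{V(G)}(\theta,0)$ over types $\theta$ satisfying $\varphi$. The total time is $f(k,|\varphi|)\,n^{O(1)}$, with $f$ computable. ∎

### Edge deletion

In Fair FO Edge Deletion, we delete at most $\tau$ edges at each vertex so that the remaining graph satisfies a given first-order sentence. Its complexity by neighbourhood diversity and by twin cover is left open in [KMT]. The answer follows from known results on spectra, as for MSO₂ on cliques [CMR].

**Proposition 14.** Unless E = NE, there is a fixed sentence for which Fair FO Edge Deletion has no polynomial-time algorithm on complete graphs. The problem is then not in XP by neighbourhood diversity, twin cover or modular width.

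*Proof.* With $\tau=m$, the graph $K_m$ is a yes-instance exactly when the sentence holds in some graph on $m$ vertices.

Take a set $A\in\mathrm{NE}\setminus\mathrm E$ of positive integers written in binary. By [JS], $A$ is a spectrum, that is, the set of sizes of the finite models of a first-order sentence. By [F], for some $k$, the set $\{n^k:n\in A\}$ is a spectrum over one binary relation. By [KT], for some positive integers $p,q$, the set $\{pn^k+q:n\in A\}$ is a spectrum over simple graphs.

A polynomial-time algorithm for this last sentence would decide whether $n\in A$ in time $n^{O(1)}$. That would put $A$ in E. ∎
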